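\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\SL}{\mathrm{SL}}
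\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\title{The Arakelov canonical sheaf of $X_0(N)$\\ at every level and over every number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be any level for which $X_0(N)$ has genus $g\ge2$, and let $K$ be any number field. We give a formula for the self-intersection of the Arakelov canonical sheaf of the minimal regular model of $X_0(N)$ over $\cO_K$, divided by $[K:\QQ]$. Its error is $O(N^{1/2+\epsilon})$, uniformly in $K$, and its leading term is an explicit function of $N$ and of the different of $K$. In particular, the asymptotic $3g\log N$, known over $\QQ$ for $N$ coprime to $6$, holds for all $N$ and over all fields of root discriminant $N^{o(1)}$. For more ramified fields, the constant $3$ can be replaced by any number between $2$ and $3$.
\end{abstract}

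\tableofcontents

\section{Introduction}
\subsection{Presentation of the results}

Let $X$ be a curve of genus $g\ge2$ over a number field $K$, and let $\overline\omega_K$ be the Arakelov canonical sheaf of its minimal regular model over $\cO_K$. The number $\langle\overline\omega_K,\overline\omega_K\rangle$ is the arithmetic analogue of the Chern number $c_1^2$ of a surface. It is tied to the Faltings height and to the effective forms of the conjectures of Bogomolov and Mordell. Unless $X$ is semistable it depends on $K$ even after division by $[K:\QQ]$, because ramified extensions change the minimal model.

For $X=X_0(N)$ we write
\[
\Omega(N,K):=\frac{\langle\overline\omega_K,\overline\omega_K\rangle}{[K:\QQ]}.
\]
Earlier work concerns either $K=\QQ$ or fields of semistable reduction:
\begin{itemize}
\item Dolce and Mercuri \cite{DM23} proved that $\Omega(N,\QQ)\sim3g\log N$ for $(N,6)=1$. This extended the square-free case \cite{AU97,MU98} and the cases $N=p^2,p^3,p^4$ \cite{BBC20,BMC22}.
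\item Still for $(N,6)=1$, Jorgenson, Kramer, Smajlovi\'c and Spilioti \cite{JKSS} computed $\Omega(N,\QQ)$ up to $O(g^{3/4+\epsilon})$.
\item Over a field of semistable reduction, $\Omega(p^n,K)\sim2g\log p^n$ as $p\to\infty$, for $n=2$ \cite{BC} and for $n=3,4$ \cite{BCD}. The case $n\ge5$ is left open in \cite{BCD}.
\end{itemize}
All these results rely on an explicit description of the special fibres. Here we remove every restriction on $N$ and $K$, without describing the fibres of the minimal model.

For a finite extension $F/\QQ_p$, let $d(F)$ be the valuation of its different, normalized so that $p$ has valuation $1$. Thus $d(F)=1-1/e$ if $F$ is tame with ramification index $e$, and $d(F)\ge1$ if $F$ is wild. For a place $v\mid p$ of $K$, put $d_v=d(K_v)$ and $w_v=[K_v:\QQ_p]/[K:\QQ]$. In Definition~\ref{def:rho} we attach to $F$ and to an integer $n\ge1$ a rational number $\rho_n(F)\ge0$, which depends on nothing else.

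\begin{theorem}\label{thm:main}
For every $N$ with $g=g(X_0(N))\ge2$, every number field $K$ and every $\epsilon>0$,
\[
\Omega(N,K)=g\Bigg(3\log N+48\zeta'(-1)-2-\sum_{p^n\|N}\bigg(\frac{2p+6-8p^{1-n}}{p^2-1}+\sum_{v\mid p}w_v\,\rho_n(K_v)\bigg)\log p\Bigg)+O(N^{1/2+\epsilon}).
\]
The implied constant depends only on $\epsilon$.
\end{theorem}

\begin{theorem}\label{thm:local}
Let $F/\QQ_p$ be finite, with ramification index $e$, and let $d=d(F)$.
\begin{itemize}
\item[$(i)$] If $n=1$ or $e=1$, then $\rho_n(F)=0$.
\item[$(ii)$] If $e\mid p-1$, then $\rho_n(F)=2d\big(d+\frac4{p-1}\big)\frac{p-1}{p+1}(1-p^{1-n})$.
\item[$(iii)$] For all $F$ and all $n\ge2$, with an absolute implied constant,
\[
\rho_n(F)=\min(n,2d,2d^2)+O(1/p).
\]
\end{itemize}
\end{theorem}

For $K=\QQ$ we obtain the expansion of \cite{JKSS} at all levels, with the exponent $3/4$ lowered to $1/2$. For general $K$, the different alone determines the leading term.

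\begin{corollary}\label{cor:main}
Uniformly in $N$ and $K$,
\begin{equation}\label{eq:leading}
\Omega(N,K)=3g\log N-g\sum_{\substack{p^n\|N\\ n\ge2}}\ \sum_{v\mid p}w_v\min(n,2d_v,2d_v^2)\log p+O(g\log\log N),
\end{equation}
and the order of the error term is best possible. In particular, as $N\to+\infty$:
\begin{itemize}
\item[$(i)$] $\Omega(N,K)\sim3g\log N$ for every fixed $K$, and more generally whenever $K$ has root discriminant $N^{o(1)}$.
\item[$(ii)$] The condition in $(i)$ is sharp. Fix $p$ and $0<\alpha\le\frac12$, and let $N=p^n$. Then $K=\QQ(\zeta_{p^{\lfloor\alpha n\rfloor}})$ has root discriminant $N^{\alpha+o(1)}$, and $\Omega(N,K)\sim(3-2\alpha)g\log N$.
\item[$(iii)$] If $X_0(N)$ is semistable over $K$, then $\Omega(N,K)=2g\log N+g\sum_{p\|N}\log p+O(g\log\log N)$.
\end{itemize}
\end{corollary}

\subsection{Overview of the paper}

We apply the decomposition of \cite{AU97,DM23} to the coarse Katz--Mazur model over $\ZZ$, whose singularities we leave unresolved. This gives
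\[
\Omega(N,K)=\underbrace{-2g(g-1)\mathcal G(0,\infty)}_{(a)}
+\underbrace{\sum_{p\mid N}\big((g^2-1)\|T\|_p^2-\|D\|_p^2\big)\log p}_{(b)}
\underbrace{-\,2\widehat h(D)}_{(c)}
\underbrace{-\sum_{p\mid N}\sum_{v\mid p}w_v\beta(K_v)\log p}_{(d)},
\]
where:
\begin{itemize}
\item[$(a)$] is a value of the canonical Green's function;
\item[$(b)$] comes from the vertical corrections to two divisors $T$ and $D$ of degree zero;
\item[$(c)$] is a N\'eron--Tate height;
\item[$(d)$] is the change caused by passing to the minimal regular model over $\cO_K$.
\end{itemize}
The main work is on $(d)$. Under base change, the canonical divisor drops by a vertical divisor which is bounded both by the different and by the Jacobian ideal of the original model. We show that for a wild extension the smaller of these bounds is almost attained, at every valuation of small log discrepancy (Proposition~\ref{prop:wild}). The self-intersection is a concave function of the vertical part of a divisor, and this allows us to ignore all other valuations.

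Viewing vertical divisors as functions is familiar from \cite{Zha93}. For other studies of wild base change of curves, by intersection theory and by the different, see \cite{EHN,Wae}. For $(a)$ we combine the Rankin--Selberg approach of \cite{AU97} with the Bergman kernel comparison of \cite{JKSS}.

Section~\ref{sec:prel} sets up the notation. In Section~\ref{sec:models} we prove Theorem~\ref{thm:local} and compute $(d)$. Section~\ref{sec:asym} treats $(a)$, $(b)$ and $(c)$ and completes the proofs.

\section{Preliminaries}\label{sec:prel}

Implied constants depend at most on $\epsilon$, whose value may change from line to line. Divisors have rational coefficients and are $\QQ$-Cartier, and we identify them with their pull-backs. Euler's function is $\varphi$.

\subsection{Arakelov theory}

Our general references are \cite[Chapters 8--9]{Liu} and \cite{Mor14}. Fix a prime $p$, and put $W=W(\overline{\mathbb F}_p)$ and $F_0=W[1/p]$. In local questions we replace a finite extension of $\QQ_p$ by the completion $F$ of its maximal unramified extension. This preserves differents, minimal regular models and intersection numbers. Let $e=[F:F_0]$.

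Let $Z$ be a smooth, projective, geometrically connected curve over $F$. A \emph{vertex} of $Z$ is the valuation $\xi$ defined by a component of the special fibre of some regular model, scaled so that $\xi(p)=1$. We also write $\xi$ for the component, and $m_\xi$ for its multiplicity in $\dv(p)$. If $D$ is a divisor on a model, $D(\xi)$ is the value of $\xi$ on a local equation of $D$. Vertical divisors thereby become functions on vertices, and $\dv(p)$ is the constant $1$.

On any regular model carrying $D$, put
\[
\mu_D=\frac1e\sum_\xi m_\xi\,(D\cdot\xi)\,\delta_\xi,\qquad (D,f)=\int f\,d\mu_D\quad\text{for $f$ vertical}.
\]
The signed measure $\mu_D$ does not depend on the model and has mass $\deg D$. We have
\begin{equation}\label{eq:dirichlet}
\|f\|^2:=-(f,f)=\frac1e\sum_{\{\xi,\eta\}}m_\xi m_\eta\,(\xi\cdot\eta)\,\big(f(\xi)-f(\eta)\big)^2.
\end{equation}
If $\deg D=0$, there is a vertical $f$ with $\mu_f=\mu_D$, and we set $\|D\|=\|f\|$. Then $|(D,h)|\le\|D\|\,\|h\|$ for all vertical $h$. By the projection formula, extending $F$ distributes the mass of each vertex among the vertices above it, with positive weights, and preserves the pairing. The same holds for a finite cover of curves, up to multiplication by the degree.

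The loss of self-intersection in passing from $D$ to $D-f$ is $Q_D(f):=2(D,f)+\|f\|^2$. It satisfies
\begin{equation}\label{eq:convex}
Q_D(h)=Q_D(f)+2(D-f,h-f)+\|h-f\|^2.
\end{equation}

We write $\cK_\cZ$ for the relative canonical divisor of a model $\cZ$, always using the same rational differential on the generic fibre. Let $\cZ$ be regular and let $\xi$ be a component of another regular model $\cZ_1$. The \emph{discrepancy} and \emph{log discrepancy} of $\xi$ are
\[
k_\cZ(\xi)=(\cK_{\cZ_1}-\cK_\cZ)(\xi)\ge0,\qquad A_\cZ(\xi)=k_\cZ(\xi)+1/m_\xi.
\]
If $\xi$ is centred at a closed point with regular parameters $x,y$, then $A_\cZ(\xi)\ge\xi(x)+\xi(y)$, with equality when $\xi$ is monomial in $x,y$. Since $\xi(y)\ge1/m_\xi$, it follows that
\begin{equation}\label{eq:dis}
k_\cZ(\xi)\ge\xi(x).
\end{equation}

Let $\cZ$ be a regular model over $W$ of a curve $Z$, and let $\cZ'$ be a regular model of $Z_F$ over $\cO_F$. For a vertex $\xi'$ above $\xi$, let $d(\xi'/\xi)\ge0$ be the valuation of the different of the corresponding extension of discrete valuation rings. Transitivity of dualizing sheaves gives
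\begin{equation}\label{eq:hurwitz}
(\cK_\cZ-\cK_{\cZ'})(\xi')=d(F)-d(\xi'/\xi)-k_\cZ(\xi)+k_{\cZ'}(\xi').
\end{equation}
For a finite cover $Z'\to Z$ of curves over one field, the same formula holds without the term $d(F)$.

Globally, we use the theorem of Faltings and Hriljac \cite[Theorem 4]{Fal84}. If $D$ has degree zero on a model over $\ZZ$ and $\cO(D)$ has a flat metric, then
\begin{equation}\label{eq:FH}
\langle D,D\rangle=-2\widehat h(D)-\sum_p\|D\|_p^2\log p.
\end{equation}
Here $\widehat h$ is the N\'eron--Tate height and $\|\cdot\|_p$ is the norm above at the prime $p$. For an arbitrary smooth metric, the left side is at most the right side. We normalize the canonical Green's function by $\mathcal G(z,w)=-\log|z-w|^2+O(1)$, so that disjoint sections have intersection number $\mathcal G/2$.

\subsection{Modular curves}

Let $X=X_0(N)$ and $\kappa=\frac N{12}\prod_{p\mid N}(1+\frac1p)$. The hyperbolic area of $X$ is $4\pi\kappa$. Let $\varepsilon_2,\varepsilon_3\ll N^\epsilon$ be the numbers of elliptic points of orders $2$ and $3$, and let $\varepsilon_\infty\ll N^{1/2+\epsilon}$ be the number of cusps. We always assume $g\ge2$. The genus formula reads
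\begin{equation}\label{eq:genus}
g-1=(1-\theta)\kappa,\qquad \theta:=\frac{\varepsilon_\infty+\frac12\varepsilon_2+\frac23\varepsilon_3}{2\kappa}\ll N^{-1/2+\epsilon},\qquad 0<\theta<1.
\end{equation}

Let $\cX/\ZZ$ be the normalization of the projective $j$-line in $X$, that is, the coarse model of \cite{KM85}. It is smooth over $\ZZ[1/N]$. The cusps $0$ and $\infty$ extend to disjoint sections $H_0$ and $H_\infty$ of its smooth locus. The singularities of $\cX$ are quotients of regular ones by finite groups, so every Weil divisor on $\cX$ is $\QQ$-Cartier.

\begin{lemma}\label{lem:fix}
An element of $\prod_{\ell\mid M}\SL_2(\ZZ_\ell)$ with trace $t\in\ZZ\setminus\{\pm2\}$ has $O(M^\epsilon f_t)$ fixed points on $\mathbb P^1(\ZZ/M)$, where $f_t$ is the largest divisor of $M$ whose square divides $t^2-4$.
\end{lemma}
\begin{proof}
Let $\ell^n\|M$ and $\ell^\nu\|t^2-4$. The fixed points modulo $\ell^n$ are the zeros of a binary quadratic form of discriminant $t^2-4$. Let $\ell^s$ be its content, so that $2s\le\nu$. If $s\ge n$, there are at most $2\ell^n$ zeros. Otherwise, dividing by $\ell^s$ and completing the square gives $O(\ell^{s+\lfloor\min(n-s,\nu-2s)/2\rfloor})$ zeros. Both bounds are $O(\ell^{\min(n,\lfloor\nu/2\rfloor)})$. Now multiply over $\ell$.
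\end{proof}

\section{Regular models and base change}\label{sec:models}

\begin{center}
\framebox{In this section we fix any prime $p$, an integer $n\ge1$ and a finite extension $F/F_0$, with $d=d(F)$.}
\end{center}

\subsection{The Katz--Mazur model}

Choose an auxiliary level $M'\ge7$ prime to $p$. Let $\cM/W$ be the compactified moduli scheme of elliptic curves with a full level $M'$ structure of fixed Weil pairing. It is smooth, of genus at least $3$. Its Hodge bundle $\lambda$ satisfies $2\lambda\sim\cK_\cM+(\text{cusps})$.

Let $\pi\colon\cY\to\cM$ be the compactified moduli scheme of cyclic $p^n$-isogenies $E\to E'$, and let $Y$ be its generic fibre. We use the following facts, valid for all $p$; see \cite[Theorems 6.6.1 and 13.4.7, Chapters 10 and 12]{KM85} and \cite[Section 1]{Edi90}.
\begin{itemize}
\item The scheme $\cY$ is regular, and $\dv(p)=\sum_{i=0}^nm_iC_i$ with $m_i=\varphi(p^{\min(i,n-i)})$. Each $C_i$ is smooth, and purely inseparable of degree $c_i:=p^{\max(n-2i,0)}$ over the special fibre of $\cM$.
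\item All the $C_i$ pass through each of the $(p-1)\deg_\cM\lambda$ supersingular points, and they meet nowhere else. For $i\ne j$ the local intersection number is $p^{\min(|n-2i|,|n-2j|)}$ if $(n-2i)(n-2j)>0$, and $1$ otherwise.
\item At a cusp on $C_i$ the completed local ring is $W[\zeta][[x]]$, where $\zeta$ has order $p^{\min(i,n-i)}$. The parameter $q$ of $\cM$ is a root of unity times $x^{c_i}$.
\item Dualizing the isogeny and rescaling the level structure gives an automorphism which exchanges $C_i$ and $C_{n-i}$. Let $\pi'$ be its composite with $\pi$. By rigidity of isogenies, $(\pi,\pi')$ is unramified away from the cusps.
\end{itemize}

Write $\lambda$ and $\lambda'$ for the pull-backs of the Hodge bundle by $\pi$ and $\pi'$, and put
\[
\cL=\cK_\cY+(\text{cusps}),\qquad a=\sum_{i=0}^n i\,m_iC_i,\qquad C^\circ=1-C_0-C_n,\qquad t(\xi)=\min\big(a(\xi),n-a(\xi)\big).
\]
The different of $W[\zeta_{p^j}]$ has valuation $j-\frac1{p-1}$ for $j\ge1$. The description of the cusps therefore gives the different of $\pi$ along each $C_i$, a computation also made in \cite{CNS}. The result is that the vertical parts of the ramification divisors of $\pi$ and $\pi'$ are $n-a-\frac{C^\circ}{p-1}$ and $a-\frac{C^\circ}{p-1}$. Thus
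\begin{equation}\label{eq:KS}
\cL\sim2\lambda+n-a-\frac{C^\circ}{p-1}\sim2\lambda'+a-\frac{C^\circ}{p-1}.
\end{equation}

The \emph{Jacobian ideal} $\cJ_\cZ$ of a regular model $\cZ/W$ is defined by the condition that $\Omega^1_{\cZ/W}\to\omega_{\cZ/W}$ has image $\cJ_\cZ\,\omega_{\cZ/W}$. Away from the cusps, $\Omega^1_{\cY/W}$ is generated by the two pull-backs of $\Omega^1_{\cM/W}$. At a cusp, $\cJ_\cY$ is generated by the different of $W[\zeta]$. In both cases we obtain
\begin{equation}\label{eq:jac}
\xi(\cJ_\cY)=t(\xi)-\frac{C^\circ(\xi)}{p-1}\qquad\text{for every vertex $\xi$}.
\end{equation}

\begin{center}
\framebox{On $Y$ and $Y_F$ we divide all measures and pairings by $\deg_Y\lambda$, so that $\mu_\lambda$ has mass $1$.}
\end{center}

Let $\delta_i$ be the Dirac mass at $C_i$. For $i\ge1$ we have $m_ic_i=\varphi(p^{n-i})$, and $c_i$ is also the local intersection number of $C_0$ and $C_i$. Hence
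\[
\mu_\lambda=\frac p{p+1}\delta_0+\sum_{i=1}^n\frac{\varphi(p^{n-i})}{p^{n-1}(p+1)}\delta_i,\qquad \mu_{C_0}=(p-1)(\mu_\lambda-\delta_0),
\]
and symmetrically for $\lambda'$ and $C_n$. Together with \eqref{eq:KS}, this gives
\begin{gather}
\mu_a=\mu_\lambda-\mu_{\lambda'},\qquad
\mu_\cL=\delta_0+\delta_n-\frac{2\mu_{C^\circ}}{p-1}=2\mu_\lambda+2\mu_{\lambda'}-\delta_0-\delta_n\ge0,\label{eq:measures}\\
\|C^\circ\|^2=2\,\frac{p-1}{p+1}(1-p^{1-n}),\qquad(\cL,C^\circ)=\frac{2\|C^\circ\|^2}{p-1},\qquad
(\lambda,a)=(\lambda',n-a)<\frac p{p^2-1}.\label{eq:numbers}
\end{gather}
The total variation of $\mu_{C^\circ}$ is at most $4$.

\begin{lemma}\label{lem:resist}
Let $D$ be a divisor of degree zero on $\cY$. If $\mu_D$ has total variation $\tau$, then $\|D\|\le\tau\sqrt{12n}$.
\end{lemma}
\begin{proof}
With our normalization, the weight of the pair $\{C_i,C_{i+1}\}$ in \eqref{eq:dirichlet} is at least $(1-\frac1p)^3\frac p{p+1}\ge\frac1{12}$. So a vertical $f$ on $\cY$ has oscillation at most $\sqrt{12n}\,\|f\|$. Apply this with $\mu_f=\mu_D$, and use $\|f\|^2=-\int f\,d\mu_D$.
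\end{proof}

\subsection{Canonical divisors under wild base change}

The results of this subsection hold for arbitrary curves. The first uses classical ramification theory, as in \cite[Chapter IV]{Ser79}.

\begin{lemma}\label{lem:comp}
For finite extensions $F_1,F_2$ of $F_0$ in a common field,
\[
d(F_1F_2)\le\max\big(1,d(F_1),d(F_2)\big)+\frac2{p-1}.
\]
\end{lemma}
\begin{proof}
Let $L$ be the Galois closure of $F_1F_2$ over $F_0$, with valuation $v$ and uniformizer $\Pi$. We may assume $L\ne F_0$. The function $i(\sigma)=v(\sigma\Pi-\Pi)$ is invariant under conjugation and satisfies $i(\sigma h)\ge\min(i(\sigma),i(h))$. Choose $\sigma\ne1$ with $i(\sigma)$ maximal. After conjugating $\sigma$ and renumbering, we may assume that $\sigma$ moves a uniformizer $\varpi$ of $F_1$.

Let $H=\mathrm{Gal}(L/F_1)$, and write $\varpi=P(\Pi)$ with $P\in W[X]$. The polynomial $P(X)-\sigma\varpi$ is divisible by $\prod_{h\in H}(X-\sigma h\Pi)$. Evaluating at $\Pi$ gives the last inequality in
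\[
d(L)=d(F_1)+\sum_{h\in H\setminus\{1\}}i(h)\le d(F_1)+\sum_{h\in H}i(\sigma h)\le d(F_1)+v(\sigma\varpi-\varpi).
\]

Write $\sigma\varpi=\varpi(1+x)$, and let $\sum_{j=0}^{e_1}b_jX^j$ be the Eisenstein polynomial of $\varpi$. Then
\[
\sum_{j=1}^{e_1}b_j\varpi^j\big((1+x)^j-1\big)=0.
\]
If $v(x)>\frac1{p-1}$, then $v((1+x)^j-1)=v(j)+v(x)$. The nonzero terms then have distinct valuations modulo $\ZZ$, which is impossible. Hence $d(L)\le d(F_1)+\frac1{e_1}+\frac1{p-1}$. Finally, either $d(F_1)+\frac1{e_1}=1$ or $e_1\ge p$.
\end{proof}

\begin{proposition}\label{prop:wild}
Let $\cZ/W$ be a regular model of a curve $Z$, and let $\cZ'$ be a regular model of $Z_F$. If $d\ge1$, then for every vertex $\xi'$ of $Z_F$, lying above a vertex $\xi$ of $Z$,
\[
(\cK_\cZ-\cK_{\cZ'})(\xi')\ge\min\big(d,\xi(\cJ_\cZ)\big)-A_\cZ(\xi)-\frac4{p-1}.
\]
\end{proposition}
\begin{proof}
We move $\xi$ slightly, to a vertex whose completed field contains a highly ramified extension of $F_0$.

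Let $\cZ_1\to\cZ$ be a sequence of blow-ups of closed points which makes $\xi$ a component. Put $m=m_\xi$ and $\ell=\xi(\cJ_{\cZ_1})$. At $\xi$, the image of $\Omega^1_{\cZ/W}$ in $\omega_{\cZ_1/W}$ has valuation $\xi(\cJ_\cZ)+k_\cZ(\xi)$. The module $\Omega^1_{\cZ_1/\cZ}$ is killed by an equation of $\cK_{\cZ_1}-\cK_\cZ$, as one sees one blow-up at a time. So that valuation is at most $\ell+k_\cZ(\xi)$, and
\[
\ell\ge\xi(\cJ_\cZ).
\]

Let $s$ be a general closed point of $\xi$, let $R=\cO_{\cZ_1,s}$, and let $x,y$ be regular parameters with $\xi=\{x=0\}$. The module $\Omega^1_{R/W}$ is generated by $dx,dy$, with one relation whose coefficients generate $\cJ_{\cZ_1}R=(x^{m\ell})$. Thus
\[
\Omega^1_{R/W}\cong R\oplus R/(x^{m\ell}).
\]
The first projection is a $W$-derivation $\partial$ of $R$ such that $\partial x$ or $\partial y$ is a unit. Replacing $y$ by $x+y$ if necessary and rescaling $\partial$, we may assume $\partial y=1$. The ring $R/(y)$ is the ring of integers of a finite extension $F_1/F_0$. Its module of differentials is $R/(y,x^{m\ell})$, so $d(F_1)=\ell$.

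Let $\eta$ be the monomial vertex centred at $s$ with $\eta(x)=\frac1m$ and $\eta(y)=\frac2{p-1}$. Since $s$ is general,
\[
k_\cZ(\eta)=k_\cZ(\xi)+k_{\cZ_1}(\eta)\le A_\cZ(\xi)+\tfrac2{p-1}.
\]
Let $L_\eta$ be the completion of the function field at $\eta$. As in Zariski's lemma on derivations, consider the Taylor series
\[
f\longmapsto\sum_{j\ge0}\frac{(-y)^j}{j!}\,\partial^jf\qquad(f\in R).
\]
It converges in $L_\eta$, because $\eta(j!)\le\frac j{p-1}$. It is a homomorphism of $W$-algebras by the Leibniz rule, and it kills $y$. Hence $F_1$ embeds in $L_\eta$.

In the normalization of $\cZ_1\otimes\cO_F$, choose a point of $\xi'$ above $s$. It is the centre of an extension $\eta'$ of $\eta$, since in a Galois closure the points above $s$ are all conjugate. As $s$ is general, $\cK_\cZ-\cK_{\cZ'}$ is a multiple of $\dv(p)$ near this point. It therefore takes the same value at $\eta'$ and at $\xi'$.

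The completion at $\eta'$ is a compositum $L_\eta F$. Write $\cO_{FF_1}=\cO_{F_1}[b]$, and let $P$ be the minimal polynomial of $b$ over $F_1$. Then $b$ generates $L_\eta F/L_\eta$, so the different of this extension divides $P'(b)$. By Lemma~\ref{lem:comp},
\[
d(\eta'/\eta)\le d(FF_1)-\ell\le\max(d,\ell)-\ell+\tfrac2{p-1}.
\]
Now apply \eqref{eq:hurwitz} at $\eta'$, and note that $d+\ell-\max(d,\ell)=\min(d,\ell)$.
\end{proof}

\subsection{The local constants}

Let $\cY_F$ be the minimal desingularization of the normalization of $\cY\otimes\cO_F$. Put
\[
\Phi=\cK_\cY-\cK_{\cY_F},\qquad\cL_F=\cL-\Phi.
\]

\begin{definition}\label{def:rho}
We set $\rho_n(F):=Q_\cL(\Phi)=2(\cL,\Phi)+\|\Phi\|^2$.
\end{definition}

This number does not depend on $M'$. Indeed, the normalization is already regular at the cusps. Away from them, raising $M'$ to a multiple is an \'etale base change, which commutes with normalization and with minimal desingularization. So $\lambda$, $\cL$ and $\Phi$ are all compatible with pull-back.

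\begin{lemma}\label{lem:Phi}
We have $\mu_{\cL_F}\ge0$. At the components of $\cY_F$ we have $0\le\Phi\le\min(d,t)$. In particular, $0\le\Phi\le n/2$ at all vertices, and $\|\Phi\|^2\le\rho_n(F)$.
\end{lemma}
\begin{proof}
The components above the $C_i$ have positive genus. Hence $\cY_F$ has no exceptional curve of the first kind, and $\mu_{\cK_{\cY_F}}\ge0$. The cuspidal divisor stays horizontal, so $\mu_{\cL_F}\ge0$.

The bound $\Phi\le d$ follows from \eqref{eq:hurwitz}. Differentials pull back to differentials, so $\cJ_\cY\,\omega_\cY$ maps into $\omega_{\cY_F}$. By \eqref{eq:jac}, this gives $\Phi\le t$.

Above $C_i$ we have $\Phi=d-d(\xi'/C_i)\ge0$. On all other components $\mu_\Phi=-\mu_{\cK_{\cY_F}}\le0$. If $\Phi$ attains its minimum at one of the latter, it therefore attains it at all neighbouring components too. Since the fibre is connected, $\Phi\ge0$. The last assertion follows from $\mu_\cL\ge0$.
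\end{proof}

\begin{lemma}\label{lem:test}
Let $f$ be a vertical divisor such that, with absolute constants,
\begin{itemize}
\item[$(1)$] $\Phi\le f+O(1/p)$ at the components of $\cY_F$;
\item[$(2)$] $\Phi\ge f-O(1/p)$ on the support of $\mu_{\cL-f}$;
\item[$(3)$] the negative part of $\mu_{\cL-f}$ has mass $O(1)$ and is supported above the $C_i$.
\end{itemize}
Then $\rho_n(F)=Q_\cL(f)+O(1/p)$.
\end{lemma}
\begin{proof}
By \eqref{eq:convex},
\[
2(\cL-f,\Phi-f)\le Q_\cL(\Phi)-Q_\cL(f)\le2(\cL_F,\Phi-f).
\]
The measure $\mu_{\cL_F}$ is positive of mass $2$, so $(1)$ bounds the right side. On the left, use $(2)$ for the positive part of $\mu_{\cL-f}$ and $(1)$ for its negative part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
$(i)$ The case $e=1$ is trivial. If $n=1$, then $\cY$ is semistable. So $\cY\otimes\cO_F$ is normal with singularities of type $A_{e-1}$, and $\Phi=0$.

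$(ii)$ Here $F=F_0(p^{1/e})$. Locally on $\cY$ we have $p=ux_0x_nh^e$, where $u$ is a unit and $x_0,x_n,h$ are equations of $C_0,C_n,C^\circ/e$. The normalization of $\cY\otimes\cO_F$ is given by $z^e=ux_0x_n$, with $z=p^{1/e}/h$. Its singularities are of type $A_{e-1}$, and its dualizing sheaf over $\cO_F$ is $h^{e-1}\omega_\cY$. So $\Phi=dC^\circ$, and \eqref{eq:numbers} gives
\begin{equation}\label{eq:Qtame}
Q_\cL(dC^\circ)=2d\Big(d+\frac4{p-1}\Big)\frac{p-1}{p+1}(1-p^{1-n}).
\end{equation}

$(iii)$ Let $n\ge2$. Note that $C_i(\xi)\le1/m_i\le\frac1{p-1}$ for $0<i<n$ and every vertex $\xi$.

\medskip\noindent\textbf{Case $d<1$.} We apply Lemma~\ref{lem:test} with $f=dC^\circ$. Condition $(3)$ is clear. Above $C_0$ and $C_n$ we have $\Phi=0=f$. Above the other $C_i$, tameness gives $d(\xi'/C_i)<1/m_i$, so $|\Phi-f|\le\frac1{p-1}$ there. This proves $(2)$.

It remains to check $(1)$ at a component $\xi'$ of $\cY_F$ whose restriction $\xi$ has a closed centre on $\cY$. The curves $C_0$ and $C_n$ cross transversally, and only at points of $C_1$. Hence $\min(C_0(\xi),C_n(\xi))\le C_1(\xi)\le\frac1{p-1}$. By \eqref{eq:hurwitz} and \eqref{eq:dis},
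\[
\Phi(\xi')\le d-\max\big(C_0(\xi),C_n(\xi)\big)\le d-1+C^\circ(\xi)+\tfrac1{p-1}\le dC^\circ(\xi)+\tfrac1{p-1}.
\]
Formula \eqref{eq:Qtame} holds for any $d$, so $\rho_n(F)=2d^2+O(1/p)$, as required.

\medskip\noindent\textbf{Case $d\ge1$.} Put $d_0=\min(d,n/2)\ge1$ and
\[
f=\min(d,t)=\min(a,d_0)+\min(n-a,d_0)-d_0.
\]
Choose an integer $r\ge1$ with $rd_0\in\ZZ$. We make the ideals $\cO(-ra)+(p^{rd_0})$ and $\cO(-r(n-a))+(p^{rd_0})$ invertible by repeatedly blowing up closed points at which one of them is not. Let $\cY_1\to\cY$ be the result. Then $f$ is a divisor on $\cY_1$. On two components which meet, the values of $a$ lie together in one of the intervals
\begin{equation}\label{eq:intervals}
[0,d_0],\qquad[d_0,n-d_0],\qquad[n-d_0,n].
\end{equation}

\emph{Conditions $(1)$ and $(3)$.} Condition $(1)$ is part of Lemma~\ref{lem:Phi}. Given a component $\xi$ of $\cY_1$, choose $f_\xi\in\{d_0,a,n-a\}$ with $f_\xi(\xi)=f(\xi)$. The divisor $f_\xi-f$ is effective and does not contain $\xi$, so
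\[
\mu_f(\xi)\le\mu_{f_\xi}(\xi)\le(\mu_\lambda+\mu_{\lambda'})(\xi).
\]
This proves $(3)$. If $t(\xi)<d_0$, then $f=f_\xi$ near $\xi$, and the first inequality is an equality. Therefore the support of $\mu_{\cL-f}$ contains only $C_0$, $C_n$ and components with $t(\xi)\ge1$.

\emph{Condition $(2)$.} It is trivial above $C_0$ and $C_n$. By Proposition~\ref{prop:wild} and \eqref{eq:jac}, it suffices to prove
\begin{equation}\label{eq:smallA}
A_\cY(\xi)\le\frac3{p-1}\qquad\text{for every component $\xi$ of $\cY_1$ with $t(\xi)\ge1$}.
\end{equation}
Each point that we blew up lies on at least two components of the fibre. By induction, every component of the fibre has coefficient at least $1$ in $\sum_iC_i-(\cK_{\cY_1}-\cK_\cY)$: the coefficient of a new exceptional curve is the multiplicity of this divisor at the centre, minus $1$. In other words,
\[
A_\cY(\xi)\le\sum_iC_i(\xi)\le C_0(\xi)+C_n(\xi)+\tfrac1{p-1}.
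\]

Suppose that $C_0(\xi)>\frac1{p-1}$. Since $a(\xi)>0$, the centre of $\xi$ is supersingular. Let $x,y$ be equations of $C_0,C_n$ there. Modulo $x$, an equation of $C_i$ is a unit times $y^{c_i}$. As $C_i(\xi)<\xi(x)$ for $0<i<n$, we get $C_i(\xi)=c_i\xi(y)$ for all $i\ge1$. Since $m_ic_i=\varphi(p^{n-i})$, it follows that
\[
1-\xi(x)=p^{n-1}\xi(y),\qquad a(\xi)=\frac{p^n-1}{p-1}\,\xi(y)<\frac p{p-1}\big(1-\xi(x)\big)<1.
\]
This contradicts $t(\xi)\ge1$. So $C_0(\xi)\le\frac1{p-1}$, and by symmetry $C_n(\xi)\le\frac1{p-1}$. This proves \eqref{eq:smallA}.

\emph{The value of $Q_\cL(f)$.} By \eqref{eq:measures} and \eqref{eq:numbers}, we have $0\le(\cL,f)\le4(\lambda,a)\ll1/p$. Put $f^*=\min(a,d_0)-\min(n-a,d_0)$. As functions of $a$ on the intervals \eqref{eq:intervals}, $f$ has slopes $1,0,-1$ and $f^*$ has slopes $1,0,1$. Hence \eqref{eq:dirichlet} gives
\[
\|f\|^2=-(a,f^*)=\int f^*\,d\mu_{\lambda'}-\int f^*\,d\mu_\lambda=2d_0+O(1/p).
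\]
The last step uses $0\le d_0+f^*\le a$, $0\le d_0-f^*\le n-a$ and \eqref{eq:numbers}. Since $2d_0=\min(n,2d,2d^2)$, Lemma~\ref{lem:test} finishes the proof.
\end{proof}

\subsection{Minimal regular models of $X_0(N)$}\label{sec:coarse}

\begin{center}
\framebox{In this subsection $N=p^nM$ with $p\nmid M$, and $M'$ is a multiple of $M$.}
\end{center}

We now remove the auxiliary level. We have $\cX\otimes W=\cY/G$, where $G$ is the image of $\Gamma_0(M)$ in $\SL_2(\ZZ/M')/\{\pm1\}$. Since $\deg_Y\lambda=\kappa|G|$, the pairing on $X$ is $\kappa$ times the normalized pairing on $Y$.

The group $G$ acts faithfully on each $C_i$, so the ramification divisor $\cR=\cK_\cY-\cK_\cX$ is horizontal. So is
\[
\cB:=\cL-\cK_\cX=\cR+(\text{cusps}).
\]
By \eqref{eq:genus}, $\mu_\cB$ is a positive measure of mass $2\theta$ on the $C_i$. The next lemma controls all the quotient singularities, including the wild ones.

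\begin{lemma}\label{lem:chi}
There is a vertical divisor $\chi$ such that $d(\xi/\eta)\le\cR(\xi)+\chi(\xi)$ for every vertex $\xi$ of $Y_F$, lying above a vertex $\eta$ of $X_F$. It vanishes at the $C_i$, it satisfies $0\le\chi\ll1$, and $\mu_\chi$ has total variation $O(N^{-1/2+\epsilon})$.
\end{lemma}
\begin{proof}
For $h\in G\setminus\{1\}$, let $I_h$ be the ideal of the fixed scheme of $h$ on $\cY$. Write $I_h=\cO(-\cR_h)J_h$, where $J_h$ has finite cosupport. The $\cR_h$ are horizontal, and $\sum_h\cR_h=\cR$ because this is true on the generic fibre.

We claim that $J_h\supseteq\fm_s^c$ at every closed fixed point $s$, for an absolute constant $c$. If $h$ has order prime to $p$, we can choose regular parameters at $s$ which are eigenvectors of $h$. Then $I_h$ is principal or equal to $\fm_s$. At a cusp it is principal.

In the remaining case $p\le3$, the point $s$ is supersingular, and $h$ comes from an automorphism of the supersingular curve. For each $n$ there are only finitely many possibilities for the pair $(\widehat\cO_{\cY,s},h)$, so we may assume that $n$ is large. We have $\fm_s=(x,y)$, where $W[[x]]$ and $W[[y]]$ are the deformation rings of $E$ and $E'$. On each of these rings, $h$ acts by one of a finite list of automorphisms. The list is independent of $n$, and its members are nontrivial modulo $p$. So $\fm_s^c\subseteq I_h+(p)$ for an absolute $c$. For large $n$ we have $p\in\fm_s^{n+1}\subseteq\fm_s^{c+1}$, and Nakayama's lemma proves the claim.

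Let $S$ be the set of non-cuspidal closed points with nontrivial stabilizer. These stabilizers have order at most $12$. Let $E_s$ be the exceptional divisor of the blow-up of $s$, so that $E_s(\xi)=\xi(\fm_s)$. We take
\[
\chi=12c\sum_{s\in S}E_s.
\]

Let $H$ be the inertia group of $\xi$. If $H=1$, then $d(\xi/\eta)=0$. Otherwise the centre of $\xi$ on $\cY$ is a closed point $s$ fixed by $H$. Since $\overline{\mathbb F}_p$ is infinite, some $z\in\cO_{\cY,s}$ satisfies $\xi(hz-z)=\xi(I_h)$ for all $h\in H\setminus\{1\}$. This element generates the function field over the inertia field. Hence
\[
d(\xi/\eta)\le\sum_{h\in H\setminus\{1\}}\xi(I_h)\le\cR(\xi)+\chi(\xi).
\]

Finally, the $G$-orbits in $S\cap C_i$ correspond to pairs consisting of an elliptic curve over $\overline{\mathbb F}_p$ and a cyclic subgroup of order $M$, which admit an automorphism of trace $0$ or $\pm1$. By Lemma~\ref{lem:fix} there are $O(N^\epsilon)$ such pairs. Before normalization, $\mu_{E_s}$ has total variation $2\sum_{C_i\ni s}m_i$. So $\mu_\chi$ has total variation $O(N^\epsilon\sum_im_i/\kappa)$, and $\sum_im_i\le2p^{n/2}$.
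\end{proof}

Let $\cX_F$ be the minimal regular model of $X$ over $\cO_F$. Put
\[
u=\cK_\cX-\cK_{\cX_F},\qquad\beta(F)=\kappa\,Q_{\cK_\cX}(u),
\]
where $Q$ is computed with the normalized pairing on $Y_F$. Thus $\beta(F)$ is the loss of self-intersection computed on $X_F$.

\begin{proposition}\label{prop:beta}
Uniformly in $F$, we have $\beta(F)=\kappa\,\rho_n(F)+O(N^{1/2+\epsilon})$.
\end{proposition}
\begin{proof}
Write $Q=Q_{\cK_\cX}$. By Lemma~\ref{lem:Phi},
\[
Q(\Phi)=\rho_n(F)-2(\cB,\Phi)=\rho_n(F)+O(n\theta).
\]
So we must show that $Q(u)-Q(\Phi)\ll N^{-1/2+\epsilon}$. Put $h=u-\Phi$. For $\xi$ above $\eta$, formula \eqref{eq:hurwitz} gives
\begin{equation}\label{eq:h}
h(\xi)=d(\xi/\eta)-\cR(\xi)+k_{\cX_F}(\eta)-k_{\cY_F}(\xi).
\end{equation}

\emph{Upper bound.} The measure of $\cK_\cX-u=\cK_{\cX_F}$ is positive and supported above the components of $\cX_F$. There $u\le\Phi+\chi$, by \eqref{eq:h} and Lemma~\ref{lem:chi}. Using \eqref{eq:convex} and $(\cK_\cX,\chi)=0$, we get
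\[
Q(u)\le Q(\Phi+\chi)=Q(\Phi)-\int(2\Phi+\chi)\,d\mu_\chi=Q(\Phi)+O(N^{-1/2+\epsilon}).
\]

\emph{Lower bound.} We have $\cK_\cX-\Phi=(1-\theta)\cL_F-(\cB-\theta\cL_F)$, and the last divisor has degree zero. By \eqref{eq:convex} and the Cauchy--Schwarz inequality,
\[
Q(u)-Q(\Phi)\ge2(1-\theta)(\cL_F,h)-\|\cB-\theta\cL_F\|^2.
\]
Lemmas~\ref{lem:resist} and \ref{lem:Phi} and Theorem~\ref{thm:local} give
\[
\|\cB-\theta\cL_F\|\le\|\cB-\theta\cL\|+\theta\|\Phi\|\ll\theta\sqrt n.
\]
Write the pull-back of $\cB$ to $\cY_F$ as $\widetilde\cB+V$, with $\widetilde\cB$ horizontal and $V$ vertical. By \eqref{eq:h}, $h\ge-V$ at the components of $\cY_F$. Also $(\cL,V)=0$, because $V$ vanishes above the $C_i$. Therefore
\[
(\cL_F,h)\ge-(\cL_F,V)=(\Phi,V)=(\cB,\Phi)-(\widetilde\cB,\Phi)\ge-n\theta.
\]
Since $n\theta\ll N^{-1/2+\epsilon}$, the proof is complete.
\end{proof}

\section{Asymptotics for the self-intersection of $\overline\omega_K$}\label{sec:asym}

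\subsection{A formula for $\Omega(N,K)$}

Write $\cK$ for $\cK_\cX$ with the Arakelov metric, and put
\[
T=H_0-H_\infty,\qquad D=\cK-(g-1)(H_0+H_\infty).
\]

\begin{proposition}\label{prop:formula}
We have
\[
\Omega(N,K)=-2g(g-1)\mathcal G(0,\infty)+\sum_{p\mid N}\big((g^2-1)\|T\|_p^2-\|D\|_p^2\big)\log p-2\widehat h(D)-\sum_{p\mid N}\sum_{v\mid p}w_v\beta(K_v)\log p.
\]
\end{proposition}
\begin{proof}
The sheaf $\overline\omega_K$ and the pull-back of $\cK$ have the same metrics. They differ only by the vertical divisors $u$ of Section~\ref{sec:coarse}, at the places dividing $N$. So
\[
\Omega(N,K)=\langle\cK,\cK\rangle-\sum_{p\mid N}\sum_{v\mid p}w_v\beta(K_v)\log p.
\]
The two cusps lie in the smooth locus, so adjunction gives $\langle\cK,H_m\rangle=-\langle H_m,H_m\rangle$ for $m\in\{0,\infty\}$. Expanding $\langle D,D\rangle$, we find
\[
\langle\cK,\cK\rangle=-4g(g-1)\langle H_0,H_\infty\rangle-(g^2-1)\langle T,T\rangle+\langle D,D\rangle.
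\]
Now apply \eqref{eq:FH}. We have $\widehat h(T)=0$ by the Manin--Drinfeld theorem, which says that cuspidal divisors of degree zero are torsion.
\end{proof}

\subsection{The vertical term and the height term}

\begin{proposition}\label{prop:b}
If $p^n\|N$, then
\[
(g^2-1)\|T\|_p^2-\|D\|_p^2=g\Big(n+\frac2{p-1}-\frac{8(1-p^{1-n})}{p^2-1}\Big)+O(N^{1/2+\epsilon}).
\]
\end{proposition}
\begin{proof}
We compute on $\cY$, where $\|\cdot\|_p^2=\kappa\|\cdot\|^2$. The divisors $\kappa H_0$ and $\kappa H_\infty$ have measures $\delta_0$ and $\delta_n$. Hence $\kappa T$ has the same measure as $a+\frac{C_n-C_0}{p-1}$, and $\|\kappa T\|^2=n+\frac2{p-1}$. Next, \eqref{eq:genus} and \eqref{eq:measures} give
\[
\mu_D=-\frac{2\mu_{C^\circ}}{p-1}+\big(\theta(\delta_0+\delta_n)-\mu_\cB\big).
\]
By Lemma~\ref{lem:resist}, $\|D\|=\frac2{p-1}\|C^\circ\|+O(\theta\sqrt n)$. We conclude with \eqref{eq:numbers} and \eqref{eq:genus}.
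\end{proof}

For $(N,6)=1$ the next bound is taken in \cite{DM23} from \cite{MU98}. We give a direct proof which covers all levels.

\begin{proposition}\label{prop:c}
We have $\widehat h(D)\ll N^\epsilon$.
\end{proposition}
\begin{proof}
For $r\in\{2,3\}$, let $P_r$ be the closure in $\cX$ of the set of elliptic points of order $r$. On the generic fibre, $\cK+\frac12P_2+\frac23P_3$ is $\QQ$-linearly equivalent to a cuspidal divisor. By the Manin--Drinfeld theorem, it suffices to bound $\widehat h(P-\varepsilon_rH_\infty)$ for $P=P_r$.

Around an elliptic point $z_0$ use the coordinate $w=(z-z_0)/(z-\bar z_0)$. Give the canonical section of $\cO(P)$ the norm $\psi(|w|)^r$ near each point of $P$, and the norm $1$ elsewhere. Similarly, give the canonical section of $\cO(H_\infty)$ the norm $\psi(|q|)$ near $\infty$. Here $\psi$ is a fixed smooth function, positive for $x>0$, with $\psi(x)=x$ near $0$ and $\psi(x)=1$ for $x\ge x_0$. If $x_0$ is a small absolute constant, the neighbourhoods involved are disjoint for every $N$.

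For these metrics $\langle P,H_\infty\rangle=0$. Also $\langle H_\infty,H_\infty\rangle=O(1)$, because $q$ generates the conormal sheaf of $H_\infty$. Finally,
\[
-\langle P,P\rangle=\widehat{\deg}\,\cO(-P)|_P+O(\varepsilon_r).
\]
At any prime, the pull-back of $P$ to $\cY$ is locally $\dv(f^r)$ for a regular function $f$; we take $\cY=\cM$ if the prime does not divide $N$. The rule $f^r\mapsto(df)^r$ maps $\cO(-P)|_P$ into the restriction of $\omega_\cY^{\otimes r}$. By \eqref{eq:KS}, $\omega_\cY^{\otimes r}\subseteq N^{-r}\lambda^{\otimes2r}$. At the complex points the norm of this map depends only on $r$. The arithmetic degree of $\lambda$ on $P$ is $\varepsilon_r$ times the stable Faltings height of the curve with $j=1728$ or $j=0$. Therefore $-\langle P,P\rangle\le r\varepsilon_r\log N+O(\varepsilon_r)$.

The inequality stated after \eqref{eq:FH} now gives $\widehat h(P-\varepsilon_rH_\infty)\ll\varepsilon_r^2\log N$.
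\end{proof}

\subsection{The Green's function at the cusps}

Let $f_1,\dots,f_g$ be an orthonormal basis of $S_2(\Gamma_0(N))$, and put
\[
B(z)=y^2\sum_j|f_j(z)|^2,\qquad B_0=B-\frac g{4\pi\kappa},\qquad b(y)=\int_0^1B(x+iy)\,dx.
\]
Integrals and $L^q$-norms on $X$ refer to the hyperbolic measure, so $\int_XB_0=0$. By \cite{JK04}, $\sup B$ is bounded uniformly over the subgroups of finite index of $\SL_2(\ZZ)$.

\begin{lemma}\label{lem:L1}
We have $\|B_0\|_1\ll N^{1/2+\epsilon}$ and $\|B_0\|_2^2\ll N^{1/2+\epsilon}$.
\end{lemma}
\begin{proof}
For $1\le U\le\sqrt N$, let $\Theta_U\subset X$ be the set of points moved a distance at most $2\log U$ by some element of $\Gamma_0(N)\setminus\{\pm1\}$. We claim that $\Theta_U$ has area $O(UN^{1/2+\epsilon})$.

Parabolic elements contribute an area at most $U$ for each cusp. For the other elements, cut $X$ into translates of the standard fundamental domain, indexed by $\mathbb P^1(\ZZ/N)$. Suppose that $(\gamma_{ij})\in\SL_2(\ZZ)$ moves a point of that domain by at most $2\log U$. Then $\gamma_{11},\gamma_{21},\gamma_{22}\ll U$. If its trace $t$ is not $\pm2$, then $\gamma_{12}\gamma_{21}=\gamma_{11}\gamma_{22}-1\ne0$. By the divisor bound, there are $O(U^{1+\epsilon})$ such matrices for each $t$. By Lemma~\ref{lem:fix}, each is relevant to $O(N^\epsilon f_t)$ translates. Moreover,
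\[
\sum_{\substack{|t|\ll U\\t\ne\pm2}}f_t\ll\sum_{\substack{f\mid N\\f\ll U}}f\,N^\epsilon\Big(\frac U{f^2}+1\Big)\ll UN^{\epsilon}.
\]
These elements thus contribute $O(U^2N^\epsilon)$, which proves the claim.

Outside $\Theta_U$, comparison with an embedded disc of radius $\log U$ gives
\[
B\le\frac1{4\pi}\coth^2\Big(\frac{\log U}2\Big);
\]
see \cite[Lemma 2.1]{JKSS}. Since $B\ll1$, it follows that $B\le\frac1{4\pi}+O(1/U)$ there. Summing over dyadic $U$, the positive part of $B-\frac1{4\pi}$ has integral $O(N^{1/2+\epsilon})$. The integral of $B-\frac1{4\pi}$ itself is $g-\kappa\ll N^{1/2+\epsilon}$. This gives the first bound, and the second follows from $B_0\ll1$.
\end{proof}

\begin{lemma}\label{lem:RS}
The improper integral
\[
I=\int_0^\infty\Big(b(y)-\frac g{4\pi\kappa}\mathbf 1_{y<1}\Big)\frac{dy}y
\]
converges, and $4\pi I=1-\log4\pi+O(N^{-1/2+\epsilon})$.
\end{lemma}
\begin{proof}
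\emph{The range $y\ge1/N$.} Let $a_j(m)$ be the Fourier coefficients of $f_j$. Petersson's formula \cite[Chapter 14]{IK04} states that
\[
\frac1{4\pi m}\sum_j|a_j(m)|^2=1-2\pi\sum_{N\mid c}\frac{S(m,m;c)}c\,J_1\Big(\frac{4\pi m}c\Big).
\]
By Weil's bound and $J_1(x)\ll x$, the last sum is $O(m^{1+\epsilon}(m,N)^{1/2}N^{-3/2+\epsilon})$. Summing over $m$ gives
\[
4\pi b(y)=\Big(\frac{2\pi y}{\sinh2\pi y}\Big)^2+O(N^{-3/2+\epsilon}y^{-1-\epsilon}).
\]
A primitive of $x/\sinh^2x$ is $\log\sinh x-x\coth x$. Hence
\[
4\pi\int_{1/N}^\infty b(y)\frac{dy}y=\log N+1-\log4\pi+O(N^{-1/2+\epsilon}).
\]
By \eqref{eq:genus}, this range yields the stated main term.

\emph{The range $y\le1/N$.} Let $Y\le1/N$ and $Y\le Y'\le2Y$. Unfolding gives
\begin{equation}\label{eq:unfold}
\int_Y^{Y'}\Big(b(y)-\frac g{4\pi\kappa}\Big)\frac{dy}y=\int_XB_0\Psi,\qquad
\Psi(z)=\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)\\Y\le\im\gamma z\le Y'}}\im\gamma z.
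\end{equation}
The cosets correspond to the vectors $\pm y^{-1/2}(cz+c')$ with $N\mid c$ and $(c,c')=1$, and $\im\gamma z$ is the inverse of the squared length. Let $\nu(R)$ count those of length at most $R$. They are pairwise non-proportional and lie in a lattice of covolume $N$, so $\nu(R)\ll1+R^2/N$. Thus $\Psi\ll1/N$, and \eqref{eq:unfold} is $O(N^{-1/2+\epsilon})$ by Lemma~\ref{lem:L1}. We use this for the $O(\log N)$ dyadic intervals with $Y\ge N^{-6}$.

For smaller $Y$, let $y_0(z)=\max_{\gamma\in\SL_2(\ZZ)}\im\gamma z$. The nonzero vectors of $y^{-1/2}(\ZZ z+\ZZ)$ have length at least $y_0^{-1/2}$. A plane lattice of covolume $V$ and minimal length at least $l$ has $\pi R^2/V+O((R/l)^{3/2})$ nonzero vectors of length at most $R$, for every $R>0$. M\"obius inversion therefore gives
\[
\nu(R)=c_NR^2+O(R^{3/2}y_0^{3/4}),
\]
with $c_N$ independent of $z$. By partial summation, $\Psi$ is a constant plus $O(Y^{1/4}y_0^{3/4})$. Since $\int_XB_0=0$ and $\int_Xy_0^{3/4}\ll\kappa$, the integral \eqref{eq:unfold} is $O(\kappa Y^{1/4})$. This proves convergence, and the range $Y<N^{-6}$ contributes $O(N^{-1/2+\epsilon})$.
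\end{proof}

\begin{proposition}\label{prop:a}
We have
\[
-2g(g-1)\mathcal G(0,\infty)=g\Big(2\log N+48\zeta'(-1)-2-\sum_{p\mid N}\frac{4p\log p}{p^2-1}\Big)+O(N^{1/2+\epsilon}).
\]
\end{proposition}
\begin{proof}
We use the formula of Abbes and Ullmo \cite{AU97}, stated for any cofinite group in \cite[(1.1)]{MvP22}:
\[
\mathcal G(0,\infty)=4\pi\mathcal C_{0\infty}+\frac1\kappa+\frac{4\pi}{g^2}\int_XB_0\,\Delta^{-1}B_0
-\frac{4\pi}g\sum_{m\in\{0,\infty\}}\lim_{s\to1}\int_X\Big(E_m(z,s)-\frac1{4\pi\kappa(s-1)}\Big)B(z).
\]
Here $\Delta$ is the positive Laplacian, $E_m$ is the Eisenstein series of the cusp $m$, and $\mathcal C_{0\infty}$ is the scattering constant. For every $N$ one has \cite[(13), (14)]{JKSS}
\[
4\pi\kappa\,\mathcal C_{0\infty}=2-2\log4\pi-24\zeta'(-1)-\log N+\sum_{p\mid N}\frac{2p\log p}{p^2-1}.
\]
The nonzero spectrum of $\Delta$ lies in $[\frac3{16},\infty)$ by \cite{Sel65}. So Lemma~\ref{lem:L1} gives $\int_XB_0\,\Delta^{-1}B_0\ll N^{1/2+\epsilon}$. The Fricke involution preserves $B$, so the two limits are equal. By unfolding and Abel's theorem, their common value is $I$. Now insert Lemma~\ref{lem:RS} and use \eqref{eq:genus}.
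\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute Propositions~\ref{prop:a}, \ref{prop:b}, \ref{prop:c} and \ref{prop:beta} into Proposition~\ref{prop:formula}. Since $\rho_n(F)\ll n$, we may replace $\kappa\rho_n(F)$ by $g\rho_n(F)$. Since $\sum_{v\mid p}w_v=1$, the errors add up to $O(N^{1/2+\epsilon})$ independently of $K$. It remains to observe that
\[
\frac{4p}{p^2-1}-\frac2{p-1}+\frac{8(1-p^{1-n})}{p^2-1}=\frac{2p+6-8p^{1-n}}{p^2-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Formula \eqref{eq:leading} follows from Theorems~\ref{thm:main} and \ref{thm:local}, because $\sum_{p\mid N}\frac{\log p}p\ll\log\log N$. If $N$ is the product of all primes up to some bound, its remainder is
\[
-2g\sum_{p\mid N}\frac{\log p}{p+1}+O(g)\sim-2g\log\log N,
\]
so the error term cannot be reduced.

The logarithm of the root discriminant of $K$ is $\sum_p\sum_{v\mid p}w_vd_v\log p$, which gives $(i)$. In $(ii)$ we have $d_v=\alpha n+O(1)$. In $(iii)$ we may enlarge $K$ without changing $\Omega(N,K)$, so we may assume $\zeta_N\in K$. Then $d_v\ge n-1$, and the minimum in \eqref{eq:leading} equals $n$.
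\end{proof}

\begin{remark}
At the end of \cite{DM23} it is asked how far the asymptotic $3g\log N$ is independent of the model. For the minimal models over number fields, \eqref{eq:leading} gives a complete answer. A nonzero $d_v$ is at least $\frac12$, so $\Omega(N,K)\sim3g\log N$ along a sequence of pairs $(N,K)$ with $N\to+\infty$ if and only if
\[
\sum_{\substack{p^n\|N\\n\ge2}}\ \sum_{v\mid p}w_v\min(n,d_v)\log p=o(\log N).
\]
\end{remark}

\begin{question}
When $n\ge2$ and $e\nmid p-1$, we have evaluated $\rho_n(F)$ only up to $O(1/p)$. Is there a closed formula for it in terms of finer ramification invariants of $F$?
\end{question}

\end{document}
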